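# Extension groups for the modular Temperley–Lieb algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spencer determined the decomposition numbers of $\mathrm{TL}_n(\delta)$ over an arbitrary field. In positive characteristic, we determine the dimensions of all Ext groups between simple modules, and from cell modules to simple modules. This gives every term of the minimal projective resolution of every simple module and every cell module. The formulas are cancellation-free, and Spencer's theorem follows by taking Euler characteristics. When $\delta=0$ and $n$ is even, the formulas apply to the natural quasi-hereditary cover of $\mathrm{TL}_n(0)$.

## 1. Results

Let $\mathbb F$ be a field of characteristic $p>0$, let $\delta\in\mathbb F$, and let $\ell$ be the least positive integer whose quantum number $[\ell]$ vanishes. We assume $\ell<\infty$, since otherwise the algebras are semisimple. Write $\mathrm{TL}(m,m')$ for the morphism spaces of the Temperley–Lieb category. Put
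$$\Lambda_n=\{x:1\le x\le n+1,\ x\equiv n+1 \bmod 2\},\qquad A_n=\operatorname{End}_{\mathrm{TL}}\Big(\bigoplus_{x\in\Lambda_n}\underline{x-1}\Big).$$
For $x\in\Lambda_n$, let $S_x$ be the cell module of $A_n$ with $x-1$ through strands, and let $D_x$ be its simple head.

If $\delta\ne0$ or $n$ is odd, each object $\underline{x-1}$ is a retract of $\underline n$. Then **$A_n$ is Morita equivalent to $\mathrm{TL}_n(\delta)$**, and $S_x,D_x$ correspond to the modules $S(n,x-1),D(n,x-1)$ of [Sp]. If $\delta=0$ and $n>0$ is even, $\mathrm{TL}_n(0)$ is the idempotent truncation of $A_n$ that kills only $D_1$; compare [CE].

### 1.1 What was known

Write $x=\sum x_iP_i$, where $P_0=1$, $P_i=\ell p^{i-1}$ for $i\geq1$, $0\le x_0<\ell$, and $0\le x_i<p$ for $i\ge1$. The main theorem of [Sp] is
$$[S_z:D_x]=\begin{cases}1&\text{if } z=\sum\pm x_iP_i\text{ for some choice of signs},\\0&\text{otherwise.}\end{cases}\tag{1}$$
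See also [CGM, An]. The strongest related results I know are the following.

* Martin, Senécal and Spencer [MSS] determined the submodule lattices of the cell modules.
* The quiver and relations were found by Tubbenhauer and Wedrich [TW], and in mixed characteristic by Sutton, Tubbenhauer, Wedrich and Zhu [STWZ].
* Homology with trivial coefficients is treated in [BH, Sr, BBRS]. Minimal resolutions are known for the blocks occurring in characteristic zero with $\delta\neq0$; see [Lo] and its references.
* For $\mathrm{SL}_2$ and quantum $\mathrm{GL}_2$, Parker [Pa] gave recursions for Ext groups between Weyl and simple modules. Miemietz and Turner [MT] computed the Yoneda algebra of $\mathrm{GL}_2$. Such results transfer to Temperley–Lieb blocks that are Ringel self-dual. Self-duality is known for certain blocks with $ap^r$ simple modules, where $a\le p$ [EH, EL].

For general $n$, we realise the category of $A_n$-modules as a Serre *quotient* of a category of quantum $\mathfrak{sl}_2$-modules. Passing to the quotient changes the Ext groups between simple modules. The main new result, Theorem B, computes them for every $n$.

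Theorem A is the direct graded refinement of (1). Once Proposition 2 is available, it could also be extracted from Parker's recursions.

### 1.2 Cell modules

Fix a radix $\rho\ge2$. For $0<u<\rho$, list the positive integers congruent to $\pm u$ modulo $2\rho$ in increasing order:
$$u^{(0)}=u,\quad u^{(1)}=2\rho-u,\quad u^{(2)}=2\rho+u,\quad\dots$$
For $u=0$, only $0^{(0)}=0$ is defined. In all cases $\lfloor u^{(j)}/\rho\rfloor=j$.

For $x\ge0$, write $x=u+\rho\bar x$ with $0\le u<\rho$. For $z\in\mathbb Z$, define $R^\rho_{0,z}$ to be $1$ if $z=0$ and $0$ otherwise, and set
$$R^\rho_{x,z}(t)=\sum_{(j,\beta):\ z=u^{(j)}+\rho\beta}t^jR^p_{\bar x,\beta}(t).\tag{2}$$

**Theorem A.** For $x,z\in\Lambda_n$,
$$\sum_i\dim\operatorname{Ext}^i_{A_n}(S_z,D_x)\,t^i=R^\ell_{x,z}(t).$$
Equivalently, $\dim\operatorname{Ext}^i(S_z,D_x)$ is the number of expressions $z=\sum_r x_r^{(j_r)}P_r$ with $\sum_r j_r=i$. Here the radix is $\ell$ for $r=0$ and $p$ for $r>0$.

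### 1.3 Simple modules

For $k\ge0$, let
$$\Sigma_k=\{(c,c')\in\mathbb Z^2:\ |c-c'|\le k,\ c+c'\equiv k\bmod2\}.$$
A *cut* of $\Sigma_k$ with *threshold* $s\in\mathbb Z$ is a subset $Y$ containing all points of $\Sigma_k$ with $c+c'<s$ and none with $c+c'>s$. Fix $\rho$, $k$, a cut $Y$, and digits $0\le u,u'<\rho$.

**Graphs.** For $b=(\beta,\beta')\in\mathbb Z^2$, define a directed graph $\Gamma(b)$. Its vertices are the points
$$(c,c')=(\rho\beta+u^{(j)},\ \rho\beta'+u'^{(j')})\tag{3}$$
that lie in $\Sigma_k$. Such a vertex has *degree* $j+j'$. Put $a=(k+c'-c)/2$ and $a'=(k+c-c')/2$, and take residues in $\{0,\dots,\rho-1\}$.

* If $u\ne0$ and $u^{(j+1)}=u^{(j)}+2v$, there is a *horizontal* arrow to $(c+2v,c')$ exactly when $(a\bmod\rho)\ge v$.
* If $u'\ne0$ and $u'^{(j'+1)}=u'^{(j')}+2v'$, there is a *vertical* arrow to $(c,c'+2v')$ exactly when $(a'\bmod\rho)\ge v'$.

Let $\Gamma(b)\cap Y$ be the induced subgraph on the vertices in $Y$. A connected component of either graph is *odd* if it has an odd number of vertices. By Lemma 1, an odd component is a path whose ends have the same degree. We call this the degree of the component. Define
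$$B_b(t)=\sum_\gamma t^{\deg\gamma},$$
where $\gamma$ runs over the odd components of $\Gamma(b)\cap Y$ that are not components of $\Gamma(b)$.

**Carries.** With $e$ and $g$ restricted to the parity of $\rho+u+u'+1$, put
$$\mathcal E=\{e:|e|<\rho-u-u'\}\ \cup\ \{g^{(j)}:\ |\rho-u-u'|<g<\rho-|u-u'|,\ j\ge0\}.$$
An integer $\kappa\ge0$ is a *carry* if $e=\rho(\kappa+1)-(k+1)$ lies in $\mathcal E$. In that case set $d(\kappa)=\lfloor|e|/\rho\rfloor$ and
$$Y_\kappa=\{b\in\Sigma_\kappa:\ \text{some odd component of }\Gamma(b)\text{ of degree }d(\kappa)\text{ is contained in }Y\}.$$

**Recursion.** Let $H^\rho(k,Y;0,0)$ be $1$ if $(0,0)\in Y$ and $0$ otherwise. For $(x,y)\ne(0,0)$, write $x=u+\rho\bar x$ and $y=u'+\rho\bar y$, and set
$$H^\rho(k,Y;x,y)=\sum_{\substack{\kappa\text{ a carry}\\ \kappa\equiv\bar x+\bar y\ (2)}}t^{d(\kappa)}H^p(\kappa,Y_\kappa;\bar x,\bar y)+\sum_{b=(\beta,\beta')}B_b\,R^p_{\bar x,\beta}R^p_{\bar y,\beta'}.\tag{4}$$
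We shall see that $Y_\kappa$ is a cut with threshold at most $s/\rho-d(\kappa)$. It follows inductively that $H$ vanishes for negative thresholds. Thus only terms with $d(\kappa)\le s/\rho$, or with $\beta,\beta'\ge0$ and $\beta+\beta'\le s/\rho$, contribute. Each step removes one digit from $x$ and $y$.

**Theorem B.** For all $n$ and all $x,y\in\Lambda_n$,
$$\sum_i\dim\operatorname{Ext}^i_{A_n}(D_x,D_y)\,t^i=H^\ell\big(0,\{(c,c):c\le n+1\};x,y\big).$$

The coefficient of $t^i$ is the multiplicity of the projective cover of $D_y$ in the $i$th term of the minimal projective resolution of $D_x$.

For $\delta=0$ and $n$ even, Theorem A still gives the decomposition numbers of $\mathrm{TL}_n(0)$. In that case I compute the Ext groups over $A_n$ only, and not over $\mathrm{TL}_n(0)$ itself.

**Example.** Let $p=2$ and $\delta=1$, so $\ell=3$, and take $x=y=5$. Let $C+1$ be the number of labels in $\Lambda_n$ congruent to $\pm1$ modulo $6$. The first step of (4) gives $\sum_{k\text{ even}}t^kH^2(k,Y_k;1,1)$. A point of $\Sigma_k$ with odd coordinates lies in $Y_k$ exactly when $c+c'\le2C-k$. The second step counts the odd components of $\Gamma(0,0)\cap Y_k$. For instance, when $k=2$ the component $(3,1)\leftarrow(1,1)\to(1,3)$ contributes $t^2$ if $C=2$ and $t^3$ if $C\geq3$.

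| $n$ | Poincaré polynomial of $\operatorname{Ext}^*_{\mathrm{TL}_n}(D(n,4),D(n,4))$ |
|---|---|
| 6 | $1+t^2$ |
| 10 | $1+t^2+t^3+t^4$ |
| 12 | $1+t^2+t^3+2t^4+2t^5+t^6$ |
| 16 | $1+t^2+t^3+2t^4+t^5+t^6+t^7+t^8$ |

Unlike the decomposition numbers, these dimensions depend on $n$, and the dependence is not monotone.

**Method.** Removing one digit by Frobenius descent is the approach of [Pa]. We apply it to truncations of the coordinate algebra, in the spirit of Donkin's truncation functors [Do]. The new point is the direct sum decomposition (8), which shows that descent sends a cut to cuts together with explicit extra summands.

## 2. The graphs

A *square* consists of two directed paths of length two with common ends. A *zigzag* is a finite path whose vertices are alternately sources and sinks. An isolated vertex counts as a sink.

**Lemma 1.** Every component of $\Gamma(b)$ or $\Gamma(b)\cap Y$ is a square or a zigzag. An odd component of $\Gamma(b)$ has sinks at its ends.

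*Proof.* Let $w=(c,c')$ be a vertex. Successive horizontal half-steps alternate between $v$ and $\rho-v$. If the preceding horizontal point $w^-$ is a vertex, its parameter is $a+\rho-v$. Hence:

$(*)$ There is an arrow $w^-\to w$ if and only if no horizontal arrow leaves $w$.

The same holds vertically. So each vertex meets at most one arrow of each type.

Suppose $uu'\ne0$. Since $c+v\equiv c'+v'\equiv0\pmod\rho$, the numbers $a-v$ and $a'-v'$ have a common residue $r$. Each of the two directed paths from $w$ to $(c+2v,c'+2v')$ exists exactly when $r+v+v'<\rho$. Thus a component containing a directed path of length two is a square. Any other component lies in two adjacent degrees and alternates between the two types of arrow, so it is a zigzag. Since $Y$ is closed under taking predecessors, the assertion about $\Gamma(b)\cap Y$ follows.

Suppose a zigzag component of $\Gamma(b)$ begins $w_1\to w\leftarrow w_2$. The fourth corner $w_0$ of this rectangle is a vertex, because its value of $c-c'$ lies between those of $w_1$ and $w_2$. There is no arrow $w_0\to w_1$. By $(*)$, a second arrow leaves $w_1$, so $w_1$ is not an end. This contradiction proves the last assertion. ∎

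Consider a cochain complex with basis the vertices of such a component, whose differential has nonzero coefficients exactly along the arrows. Squares and even zigzags are acyclic. An odd zigzag has one-dimensional cohomology, in the degree of its ends. If its ends are sinks, every sink represents a generator.

## 3. Standard facts on quantum $\mathfrak{sl}_2$

The $D_x$ are absolutely simple, so we may assume $\mathbb F$ is algebraically closed. Let $q\in\mathbb F^\times$ have finite quantum characteristic $\rho$. This includes $q=\pm1$, where $\rho=p$.

Let $\mathcal C$ be the category of locally finite weight modules for Lusztig's divided power form of $U_q(\mathfrak{sl}_2)$. Let $\mathcal C^{(2)}$ be the analogous category for $\mathfrak{sl}_2\times\mathfrak{sl}_2$. Write $\Delta(\lambda),\nabla(\lambda),L(\lambda),T(\lambda)$ for the Weyl, dual Weyl, simple and indecomposable tilting modules. Put $V=\Delta(1)$ and $\chi(\lambda)=\operatorname{ch}\Delta(\lambda)$, and set $\Delta(\lambda)=0$ for $\lambda<0$. We use the following facts [APW, Lu, Do, CPS, STWZ].

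**(Q1)** Both categories are highest weight categories. The space $\operatorname{Ext}^i(\Delta(\lambda),\nabla(\mu))$ is $\mathbb F$ if $i=0$ and $\lambda=\mu$, and is zero otherwise. The Künneth formula holds for external products $\boxtimes$. Ext groups between finite-dimensional modules with weights at most $m$ can be computed in the category of such modules. The finite-dimensional modules form a rigid braided category with $L(\lambda)^*\cong L(\lambda)$ and $\Delta(\lambda)^*\cong\nabla(\lambda)$.

**(Q2)** Modules with Weyl filtrations are closed under tensor products and summands. The module $\Delta(\lambda)\otimes\Delta(\mu)$ has the Clebsch–Gordan factors. It is generated by $\xi^+\otimes\xi^-$, where $\xi^\pm$ denote highest and lowest weight vectors.

**(Q3)** For $\lambda<\rho$ we have $\Delta(\lambda)=L(\lambda)=T(\lambda)$. For $0<w<\rho$, the module $T(\rho-1+w)$ is a summand of $V^{\otimes w}\otimes L(\rho-1)$ and has character $\chi(\rho-1+w)+\chi(\rho-1-w)$.

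**(Q4)** Use bars for objects attached to $\bar q=q^{\rho^2}=\pm1$. The quantum Frobenius map respects coproducts [Lu, Ch. 35]. It gives an exact monoidal functor $\Phi:\bar{\mathcal C}\to\mathcal C$ that multiplies weights by $\rho$. For $0\le\lambda_0<\rho$ we have Steinberg's formula
$$L(\lambda_0+\rho\lambda)\cong L(\lambda_0)\otimes\Phi\bar L(\lambda)$$
and, with $L(-1)=0$, an exact sequence
$$0\to L(\rho-2-\lambda_0)\otimes\Phi\bar\Delta(\lambda-1)\to\Delta(\lambda_0+\rho\lambda)\to L(\lambda_0)\otimes\Phi\bar\Delta(\lambda)\to0.$$

The sequence holds for every $\rho$, by the following check. The right-hand module is generated by its highest weight vector. The kernel is spanned by the $F^{(i+\rho j)}\xi^+$ with $\lambda_0<i<\rho$, and by the quantum Lucas theorem it is generated by $F^{(\lambda_0+1)}\xi^+$. Finally, a quotient of a Weyl module is determined by its character, since the weight spaces are one-dimensional.

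**Labels.** Fix $P=\rho p^r$ and put $\bar P=P/\rho$. A *label* is an integer $c\le P-1$, possibly negative. Write $\Delta_c=\Delta(P-1-c)$, and similarly $\nabla_c$ and $L_c$. In $\bar{\mathcal C}$ use $\bar P$ in place of $P$. By Steinberg's formula, $L_0=\Delta_0=\nabla_0$ and
$$L_{u+\rho\bar x}\cong L(\rho-1-u)\otimes\Phi\bar L_{\bar x}.\tag{5}$$
Splicing the sequences in (Q4) gives a finite resolution
$$\cdots\to\Delta_{\rho\beta+u^{(1)}}\to\Delta_{\rho\beta+u^{(0)}}\to L(\rho-1-u)\otimes\Phi\bar\Delta_\beta\to0,\tag{6}$$
in which every map between nonzero terms is nonzero.

## 4. The Temperley–Lieb algebra as a quotient category

Choose $q$ with $\delta=-q-q^{-1}$, so that $\rho=\ell$, and take $P\ge n+2$. Let $\mathcal A$ be the category of finite-dimensional modules with weights at most $P-2$. The next result is a form of Ringel self-duality, as in [EH, EL]. We give a proof valid for all parameters.

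**Proposition 2.** There is a projective $Q\in\mathcal A$ with $\operatorname{End}(Q)\cong A_n$ and the following properties. The functor $G=\operatorname{Hom}(Q,-)$ sends $\Delta_x,L_x$ to $S_x,D_x$ for $x\in\Lambda_n$, and to zero for all other $x\ge1$. For $z\in\Lambda_n$ and $M\in\mathcal A$, it induces an isomorphism
$$\operatorname{Ext}^*(\Delta_z,M)\cong\operatorname{Ext}^*_{A_n}(S_z,GM).$$

*Proof.* **An action of the Temperley–Lieb category.** The simple module $L_0$ is projective and injective among modules with weights at most $P-1$. For $M\in\mathcal A$ there is therefore a natural decomposition
$$V\otimes M=\theta M\oplus(\text{copies of }L_0),\qquad\theta M\in\mathcal A.$$
The functor $\theta$ is exact. The usual self-duality of $V$ has loop value $\delta$, and it makes $\theta$ self-adjoint. The unit $\eta$ and counit $\varepsilon$ are the components of the cup and cap on the summand $\theta^2M$ of $V\otimes V\otimes M$. Thus $\delta-\varepsilon_M\eta_M$ is a sum of endomorphisms of $M$ factoring through $L_0$ or through $N=V\otimes L_0$.

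Those factoring through $L_0$ vanish. The module $N$ contains $\Delta(P)$. It also contains $\nabla(P-2)$ with quotient $\nabla(P)$, so $\nabla(P-2)$ is its largest submodule in $\mathcal A$. Since $\dim L(P)=2$, the module $\operatorname{rad}\Delta(P)\in\mathcal A$ has dimension $P-1$, and hence equals $\nabla(P-2)$. So every map $M\to N$ has image in $\Delta(P)$, whereas every map $N\to M$ kills $\Delta(P)$.

Therefore $\varepsilon\eta=\delta$. By the presentation of the Temperley–Lieb category in terms of cups and caps, we obtain a functor
$$\mathsf Q:\underline m\longmapsto Q_m=\theta^m\Delta_1.$$
Each $Q_m$ is projective, since $\Delta_1$ is projective and $\theta$ has an exact right adjoint.

**Full faithfulness.** We use the light leaves argument (compare [El]). There are exact sequences
$$0\to\Delta_{x-1}\to\theta\Delta_x\to\Delta_{x+1}\to0\qquad(1\le x\le P-1),$$
with the terms $\Delta_0$ and $\Delta_P$ omitted. By adjunction, $\dim\operatorname{Hom}(Q_m,\Delta_x)$ is the number of walks from $1$ to $x$ in $[1,P-1]$ with $m$ steps $\pm1$.

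Define surjections $\pi_x:Q_{x-1}\to\Delta_x$ by taking $\pi_1=\mathrm{id}$ and letting $\pi_{x+1}$ be $\theta\pi_x$ followed by the projection to $\Delta_{x+1}$. We claim that
$$\operatorname{Hom}(Q_m,\Delta_x)=\pi_x\circ\mathsf Q\,\mathrm{TL}(m,x-1).$$
This is clear for $m=0$. By adjunction, the claim for $(m+1,x)$ says that $J_m=\theta\pi_x\circ\mathsf Q\,\mathrm{TL}(m,x)$ is all of $\operatorname{Hom}(Q_m,\theta\Delta_x)$. By induction, $J_m$ surjects onto $\operatorname{Hom}(Q_m,\Delta_{x+1})$.

If $x\ge2$, the walk count shows that $\pi_x$ spans $\operatorname{Hom}(Q_{x-1},\Delta_x)$. So $J_{x-2}=\operatorname{Hom}(Q_{x-2},\theta\Delta_x)$, and this contains $\pi_{x-1}$. Hence $J_m$ contains $\pi_{x-1}\circ\mathsf Q\,\mathrm{TL}(m,x-2)$, which is $\operatorname{Hom}(Q_m,\Delta_{x-1})$ by induction. This proves the claim.

The case $x=1$ and adjunction show that $\mathsf Q$ is full. For $m,m'\le n$, the bound $P-1$ does not constrain walks from $1$ to $1$ of length $m+m'$. Comparing dimensions gives $\mathrm{TL}(m,m')\cong\operatorname{Hom}(Q_m,Q_{m'})$. Set $Q=\bigoplus_{x\in\Lambda_n}Q_{x-1}$.

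**Identification of modules.** The surjection $\mathrm{TL}(m,x-1)\to\operatorname{Hom}(Q_m,\Delta_x)$ kills diagrams with fewer than $x-1$ through strands, because $\operatorname{Hom}(Q_i,\Delta_x)=0$ for $i<x-1$. Comparing dimensions gives $G\Delta_x\cong S_x$ for $x\in\Lambda_n$, and $G\Delta_x=0$ otherwise.

Since $Q_{x-1}$ surjects onto $L_x$, the indecomposable summands of $Q$ are exactly the projective covers of the $L_x$ with $x\in\Lambda_n$. Hence $GL_x=D_x$. Finally, $\Delta_z$ has a projective resolution involving only the covers of $L_c$ with $c\le z$ and $c\equiv z \pmod 2$. For $z\in\Lambda_n$ these are summands of $Q$, which gives the statement on Ext. ∎

## 5. Stalks and a splitting lemma

Work in $D^+(\mathcal C)$ or $D^+(\mathcal C^{(2)})$. In the second case a label is a pair $b=(c,c')$, with $\Delta_b=\Delta_c\boxtimes\Delta_{c'}$, $\nabla_b=\nabla_c\boxtimes\nabla_{c'}$ and $|b|=c+c'$. In the first case $|b|$ means $b$ itself. Call
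$$Z_b^d=\operatorname{Hom}(\Delta_b[-d],Z)$$
the *stalk* of $Z$ at $b$ in degree $d$. Its *height* is $|b|+d$. We use three standard properties of highest weight categories [CPS].

* **(S1)** A morphism that is an isomorphism on all stalks is an isomorphism. Indeed, the lowest cohomology of a nonzero cone would have a simple submodule.
* **(S2)** A bounded complex $N$ of finite-dimensional modules is a finite iterated extension of objects $\Delta_b[-d]$ with $\operatorname{Hom}(N,\nabla_b[-d])\ne0$. For any $m$ these can be grouped into a triangle $N'\to N\to N''$, where $N'$ involves only $|b|\le m$ and $N''$ only $|b|>m$.
* **(S3)** We have $\operatorname{Ext}^*(\nabla_b,\nabla_b)=\mathbb F$. If $b'\ne b$ and $\operatorname{Ext}^i(\nabla_b,\nabla_{b'})\ne0$, then $|b'|>|b|$ and $i\le(|b'|-|b|)/2$. This is the bound by lengths of chains of weights.

In every infinite direct sum below, only finitely many summands have cohomology below a given degree. Such sums commute with taking stalks.

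The following is a weight argument of the kind familiar from purity.

**Lemma 3.** Suppose all nonzero stalks of $Z$ have height at most $\sigma$. Then the natural map
$$\operatorname{Hom}(\nabla_b[-d],Z)\to Z_b^d$$
is injective if $|b|+d\ge\sigma$, and surjective if $|b|+d\ge\sigma-1$. In particular, if only the heights $\sigma-1$ and $\sigma$ occur, then $Z\cong\bigoplus Z_b^d\otimes\nabla_b[-d]$.

*Proof.* Let $N$ be the cone of $\Delta_b\to\nabla_b$. Then $\operatorname{Hom}^*(N,\nabla_b)=0$. For $b'\ne b$,
$$\operatorname{Hom}(N[-d],\nabla_{b'}[-d'])=\operatorname{Ext}^{d-d'}(\nabla_b,\nabla_{b'}),$$
which vanishes by (S3) unless $|b'|+d'>|b|+d$. By (S2), $\operatorname{Hom}(N[-d],Z)=0$ whenever $|b|+d\ge\sigma$. Now use the exact sequence
$$\operatorname{Hom}(N[-d],Z)\to\operatorname{Hom}(\nabla_b[-d],Z)\to Z_b^d\to\operatorname{Hom}(N[-d-1],Z).$$
For the last assertion, lift bases of the stalks and apply (S1). ∎

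Each exact functor below between the categories $\mathcal C,\mathcal C^{(2)}$ and their barred versions preserves direct sums. It therefore has a right adjoint preserving injectives, and the adjunction passes to $D^+$.

## 6. Proof of Theorem A, and the decomposition numbers

Let $x=u+\rho\bar x$, and let $\Psi_0$ be the derived right adjoint of $M\mapsto L(\rho-1-u)\otimes\Phi M$. By (6) and (Q1), $\Psi_0\nabla_z$ has a one-dimensional stalk at $\beta$ in degree $j$ whenever $z=\rho\beta+u^{(j)}$, and no other stalks. All of these have height $\lfloor z/\rho\rfloor$. Lemma 3 gives
$$\Psi_0\nabla_z\cong\bigoplus_{z=\rho\beta+u^{(j)}}\bar\nabla_\beta[-j].$$
By (5), the Poincaré polynomial of $\operatorname{Ext}^*(L_x,\nabla_z)$ satisfies (2). The initial condition holds because $L_0=\Delta_0$. By duality this is also the Poincaré polynomial of $\operatorname{Ext}^*(\Delta_z,L_x)$. Proposition 2 completes the proof. ∎

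**Deduction of (1).** Taking Euler characteristics and applying $G$ gives $[D_x]=\sum_{z\in\Lambda_n}R^\ell_{x,z}(-1)[S_z]$. Put $F^\rho_x(T)=\sum_zR^\rho_{x,z}(-1)T^z$. By (2),
$$F_x^\rho(T)=f_u\,F^p_{\bar x}(T^\rho),\qquad f_u=\frac{T^u-T^{2\rho-u}}{1-T^{2\rho}}.$$
For $z\ge0$, let $E_z^\rho=\sum_xF^\rho_x-T^z$. The sum is over those $x\geq0$ for which $z$ is obtained by inserting signs in the expansion of $x$ with radices $\rho,p,p,\dots$. We must show that $E^\ell_z=0$.

Write $z=u+\rho\beta$. If $u=0$, then $E^\rho_z=E^p_\beta(T^\rho)$. Otherwise the lowest signed digit of $x$ is $+u$ or $-(\rho-u)$. The identity $f_u+T^\rho f_{\rho-u}=T^u$ then gives
$$E^\rho_z=f_uE^p_\beta(T^\rho)+f_{\rho-u}E^p_{\beta+1}(T^\rho).$$
All these series have zero constant term. Iterating shows that they are divisible by every power of $T$, so they vanish. ∎

## 7. Proof of Theorem B

### 7.1 The objects $\mathcal X_k$ and their truncations

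Let $\operatorname{Res}:\mathcal C^{(2)}\to\mathcal C$ be restriction along the coproduct. Let $\mathcal X_k$ be the image of $\nabla(k)$ under its derived right adjoint. Thus
$$\operatorname{Hom}^*(M\boxtimes N,\mathcal X_k)=\operatorname{Ext}^*(M\otimes N,\nabla(k)).$$

**Lemma 4.** The stalk of $\mathcal X_k$ at $(c,c')$ is $\mathbb F$ in degree $0$ if $(c,c')\in\Sigma_k$ and $c+c'+k\le2P-2$. Otherwise it is zero.

Let $0<v<\rho$, and suppose the stalks at $(c,c')$ and $(c+2v,c')$ are nonzero. A nonzero map $\Delta_{c+2v}\to\Delta_c$ induces a nonzero map between them exactly when $(a\bmod\rho)\ge v$, where $a=(k+c'-c)/2$. The same holds in the second coordinate with $a'=k-a$.

*Proof.* The first statement follows from (Q1) and (Q2).

Evaluation at the generator $\xi^+\otimes\xi^-$ identifies a nonzero stalk with the weight space $\nabla(k)_{c'-c}$. Up to nonzero scalars, the map of Weyl modules sends the generator to $F^{(v)}\xi^+\otimes\xi^-$, which is $F^{(v)}(\xi^+\otimes\xi^-)$. So the map on stalks is the action of $F^{(v)}$ on $\nabla(k)_{c'-c}$. In the standard basis this is multiplication by
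$$[a][a-1]\cdots[a-v+1]/[v]!,$$
which is nonzero exactly when $(a\bmod\rho)\ge v$.

In the second coordinate, the lowest weight vector maps to a nonzero multiple of $E^{(v)}\xi^-$, because the image has a symmetric character. The same argument then applies with $E^{(v)}$ and $a'$. ∎

A *truncation* of $\mathcal X_k$ to a cut $Y$ is a morphism $\mathcal X_k\to X$ that is an isomorphism on stalks at labels in $Y$, where all other stalks of $X$ vanish.

**Lemma 5.** There is a truncation fitting into a triangle $W\to\mathcal X_k\to X$, where $W$ is a finite iterated extension of modules $\nabla_b$. There is one such module for each $b\notin Y$ at which $\mathcal X_k$ has a nonzero stalk.

*Proof.* These labels satisfy $|b|\ge s$, so there are finitely many. Treat them in decreasing order of $|b|$. When $b$ is reached, the current object has stalks of height at most $|b|$. By Lemma 3, its stalk at $b$ lifts to a map from $\nabla_b$. Passing to the cone removes that stalk and preserves the others. The octahedral axiom gives the description of $W$. ∎

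### 7.2 Frobenius descent before truncation

Fix digits $u,u'$, and put $L=L(\rho-1-u)$ and $L'=L(\rho-1-u')$. Define
$$\Theta:\bar{\mathcal C}^{(2)}\to\mathcal C^{(2)},\qquad Z\mapsto L\otimes\Phi Z\otimes L'.$$
Here $\Phi$ is applied in both variables. The first copy of the quantum group acts on the first two factors, and the second copy acts on the last two. Let $\Psi$ be the derived right adjoint of $\Theta$.

**Lemma 6.** We have
$$\Psi\mathcal X_k\cong\bigoplus_{\kappa\text{ a carry}}\bar{\mathcal X}_\kappa[-d(\kappa)].\tag{7}$$
For every carry, $\kappa-d(\kappa)$ equals $\lfloor k/\rho\rfloor$ or $\lfloor k/\rho\rfloor-1$. In particular, a carry is determined by its parity and by $d(\kappa)$.

*Proof.* For $e=\rho(\kappa+1)-(k+1)$ we have $\lfloor e/\rho\rfloor=\kappa-\lfloor k/\rho\rfloor$. Every element of $\mathcal E$ exceeds $-\rho$, so the numerical assertion follows.

Let $\Theta_1:\bar{\mathcal C}\to\mathcal C$ be $M\mapsto L\otimes\Phi M\otimes L'$, with derived right adjoint $\Psi_1$. By (Q4), $\operatorname{Res}\circ\,\Theta\cong\Theta_1\circ\overline{\operatorname{Res}}$. Taking right adjoints, it suffices to prove
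$$\Psi_1\nabla(k)\cong\bigoplus_{\kappa\text{ a carry}}\bar\nabla(\kappa)[-d(\kappa)].$$
Using the braiding, the stalk of the left side at the label $\bar P-1-\kappa$ is
$$\operatorname{Ext}^*(L\otimes L'\otimes\Phi\bar\Delta(\kappa),\nabla(k)).$$

In what follows, $g$ and $w$ have the parity of $\rho+u+u'+1$. The tilting module $L\otimes L'$ has character $\sum\chi(\rho-1-g)$, summed over $u+u'-\rho<g<\rho-|u-u'|$. Comparing characters using (Q3), as in [DH], gives
$$L\otimes L'\cong\bigoplus_{0\le w<\rho-u-u'}T(\rho-1+w)\ \oplus\bigoplus_{|\rho-u-u'|<g<\rho-|u-u'|}L(\rho-1-g).$$

The module $T(\rho-1+w)\otimes\Phi\bar\Delta(\kappa)$ is a summand of $V^{\otimes w}\otimes\Delta(\rho\kappa+\rho-1)$, so it has a Weyl filtration. By characters, its factors are $\Delta(\rho(\kappa+1)-1-e)$, once for each $e$ in the set $\{w,-w\}$. By (6), the module $L(\rho-1-g)\otimes\Phi\bar\Delta(\kappa)$ has a resolution with $j$th term $\Delta(\rho(\kappa+1)-1-g^{(j)})$.

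By (Q1), the stalk is therefore $\mathbb F$ in degree $d(\kappa)$ if $\kappa$ is a carry, and zero otherwise. The heights $\bar P-1-\kappa+d(\kappa)$ take at most two consecutive values, so Lemma 3 applies. ∎

### 7.3 Frobenius descent after truncation

**Proposition 7.** Let $x,y\ge0$ have at most $m$ digits in the radices $\rho,p,p,\dots$, and let $P=\rho p^r$ with $r\ge m+2$. Let $Y$ be a cut of $\Sigma_k$ with threshold $s$, where $s+k\le P$. For every truncation $\mathcal X_k\to X$ to $Y$,
$$\sum_i\dim\operatorname{Hom}(L_x\boxtimes L_y,X[i])\,t^i=H^\rho(k,Y;x,y).$$

*Proof.* We induct on $m$. If $x=y=0$, the left side is given by the stalk of $X$ at $(0,0)$. If $(0,0)\in Y$, then $s\ge0$, so $k\le P\le2P-2$. Lemma 4 gives the result.

Otherwise $\bar P\ge8$. Write $x=u+\rho\bar x$ and $y=u'+\rho\bar y$. By (5),
$$\operatorname{Hom}^*(L_x\boxtimes L_y,X)=\operatorname{Hom}^*(\bar L_{\bar x}\boxtimes\bar L_{\bar y},\Psi X).$$
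The category $\bar{\mathcal C}^{(2)}$ splits according to the parity of $|b|$. From now on we keep only the part with $|b|\equiv\bar x+\bar y$. Accordingly, we keep only the carries $\kappa\equiv\bar x+\bar y$ in (7). Let $f:\Psi\mathcal X_k\to\Psi X$ be the induced morphism.

**Step 1: the cut divides at most one height.** Give the point (3) the height $h=|b|+j+j'$, whether or not it lies in $\Sigma_k$. Then $c+c'=\rho h+\omega$, where
$$\omega=(u^{(j)}\bmod\rho)+(u'^{(j')}\bmod\rho)\in[0,2\rho).$$

We claim that a point of greater height has strictly greater $c+c'$. This is clear if the heights differ by at least two. It is also clear if $uu'=0$, since then $\omega<\rho$. In the remaining case the heights differ by one, so the two values of $j+j'$ have opposite parity. One point has $\omega=\rho\pm(\rho-u-u')$ and the other has $\omega=\rho\pm(u-u')$. These differ by at most $\max(|\rho-2u|,|\rho-2u'|)<\rho$, which proves the claim.

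Let $\sigma$ be the greatest height of a point with $c+c'\le s$. Then $\rho\sigma\le s$. In every $\Gamma(b)$, all vertices of height less than $\sigma$ lie in $Y$, and none of height greater than $\sigma$ does.

**Step 2: the map $f$ on stalks.** Resolve $\Theta\bar\Delta_b$ by the external product of two resolutions (6). The stalks of $\mathcal X_k$ are concentrated in degree $0$. Hence the stalk of $\Psi\mathcal X_k$ at $b$ is the cohomology of the complex $K(b)$ obtained by applying $\operatorname{Hom}(-,\mathcal X_k)$ to this resolution.

By Lemma 4, $K(b)$ has a basis indexed by the vertices of $\Gamma(b)$ with $c+c'+k\le2P-2$. Its differential is nonzero exactly along the arrows. A vertex of height at most $\sigma+2$ satisfies
$$c+c'+k<s+4\rho+k\le P+4\rho\le2P-2.$$
By Lemma 1, every component having a vertex of height at most $\sigma$ is therefore wholly present in $K(b)$.

In the same way, the stalk of $\Psi X$ at $b$ is the cohomology of the quotient complex on $\Gamma(b)\cap Y$, and $f$ is induced by the quotient map. In particular, all nonzero stalks of $\Psi X$ have height at most $\sigma$. (If $b$ is not a label, then $\Gamma(b)\cap Y$ is empty, because points of $Y$ have $c,c'\le P-1$.)

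An odd component of $\Gamma(b)$ contained in $Y$ contributes the same nonzero class to both complexes. An odd component not contained in $Y$ has a sink outside $Y$. That sink represents its class by Section 2, so the class maps to zero.

It follows that the cokernel of $f$ on the stalk at $b$ has Poincaré polynomial $B_b(t)$. The kernel of the quotient map of complexes lies in heights at least $\sigma$. By the long exact sequence, this cokernel lies in heights $\sigma-1$ and $\sigma$.

**Step 3: the new cuts.** By Lemma 6, the stalks of $\Psi\mathcal X_k$ in degree $d(\kappa)$ come only from $\bar{\mathcal X}_\kappa[-d(\kappa)]$. Let $b\in\Sigma_\kappa$.

If $|b|+d(\kappa)>\sigma$, then $b\notin Y_\kappa$, and $f$ vanishes on the corresponding stalk. If $|b|+d(\kappa)\le\sigma$, then
$$|b|+\kappa\le\sigma+\lfloor k/\rho\rfloor\le(s+k)/\rho\le\bar P\le 2\bar P-2,$$
so $\bar{\mathcal X}_\kappa$ has a one-dimensional stalk at $b$. By Step 2, $\Gamma(b)$ then has exactly one odd component of degree $d(\kappa)$, and $f$ is nonzero on this stalk exactly when $b\in Y_\kappa$.

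The vertices of that component have degree at most $d(\kappa)$, since its ends are sinks. Hence $b\in Y_\kappa$ whenever $|b|+d(\kappa)<\sigma$. Thus $Y_\kappa$ is a cut with threshold $s_\kappa=\sigma-d(\kappa)$, and $s_\kappa+\kappa\le\bar P$.

**Step 4: splitting.** Choose triangles $W_\kappa\to\bar{\mathcal X}_\kappa\to X_\kappa$ for the cuts $Y_\kappa$, as in Lemma 5, and put $d=d(\kappa)$. By Step 3, the composite $W_\kappa[-d]\to\Psi X$ is zero on stalks. Moreover, every factor $\bar\nabla_b$ of $W_\kappa$ satisfies $|b|+d\ge\sigma$.

Any morphism with these two properties is zero, by induction on the number of factors. To see this, take a triangle $\bar\nabla_b\to W_\kappa\to W'$ in which $W'$ has fewer factors. The restriction to $\bar\nabla_b[-d]$ vanishes by the injectivity in Lemma 3, so the morphism factors through $W'[-d]$. The stalks of $W_\kappa$ surject onto those of $W'$, so the resulting morphism is again zero on stalks.

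Consequently $f$ factors through a morphism
$$\bigoplus_\kappa X_\kappa[-d(\kappa)]\to\Psi X.$$
By Step 3 this morphism is injective on stalks, and it has the same image on stalks as $f$.

Choose complements to these images. By Step 2 they lie in heights $\sigma-1$ and $\sigma$. By the surjectivity in Lemma 3, their basis vectors lift to morphisms $\bar\nabla_b[-i]\to\Psi X$. Writing $B_b=\sum_iB_{b,i}t^i$, property (S1) now gives
$$\Psi X\ \cong\ \bigoplus_\kappa X_\kappa[-d(\kappa)]\ \oplus\ \bigoplus_{b,i}\bar\nabla_b[-i]^{\oplus B_{b,i}}.\tag{8}$$

Apply $\operatorname{Hom}^*(\bar L_{\bar x}\boxtimes\bar L_{\bar y},-)$ to (8). By Step 3, the induction hypothesis applies to each $X_\kappa$. By Section 6 and the Künneth formula, $\bar\nabla_b$ contributes $R^p_{\bar x,\beta}R^p_{\bar y,\beta'}$, and this product vanishes for $b$ of the discarded parity. The result is (4). ∎

### 7.4 Conclusion

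Take $q$ as in Section 4 and let $Y=\{(c,c):c\le n+1\}$, a cut of $\Sigma_0$ with threshold $2n+2$. Choose $P$ large enough for Propositions 2 and 7, and let $X$ be a truncation of $\mathcal X_0$ to $Y$.

By (S2), there is a triangle $N'\to L_x\to N''$ in $D^b(\mathcal A)$. Here $N'$ is built from shifts of $\Delta_c$ with $c\in\Lambda_n$, and $N''$ from shifts of $\Delta_c$ with $c>n+1$. Proposition 2 gives $GN''=0$, so $GN'\cong D_x$. Therefore
$$\begin{aligned}
\operatorname{Ext}^*_{A_n}(D_x,D_y)&\cong\operatorname{Hom}^*(N',L_y)\\
&\cong\operatorname{Hom}^*(N'\boxtimes L_y,\mathcal X_0)\\
&\cong\operatorname{Hom}^*(N'\boxtimes L_y,X)\\
&\cong\operatorname{Hom}^*(L_x\boxtimes L_y,X).
\end{aligned}$$
The first isomorphism follows from Proposition 2, and the second from $L_y^*\cong L_y$. For the last two, apply (S2) to $L_y$. The third then holds because $\mathcal X_0\to X$ is an isomorphism on all stalks $(c,c')$ with $c\le n+1$. The fourth holds because the stalks of $X$ with $c>n+1$ vanish.

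Proposition 7 now gives Theorem B. ∎
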